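# Fusion of affine Temperley–Lieb modules at all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Qasimi and Stokman showed that, away from one value of the squared twist weight, each module of their link pattern tower is a quotient of a fusion product. We determine the fusion product of any two standard affine Temperley–Lieb modules at all parameters, including roots of unity. We give a basis over any field and the full submodule lattice over $\mathbb C$. We also compute the fusion product of any two simple modules at large system size. At roots of unity it obeys a Clebsch–Gordan rule, with at most one non-simple summand. In particular, the quotient maps of Al Qasimi and Stokman are isomorphisms, and their sufficient condition for nondegeneracy is necessary.

## 1. Introduction

Let $\mathcal S$ be the skein category of the annulus [AS], with parameter $A=t^{1/4}$. Put $q=A^2$ and $\delta=-q-q^{-1}$. The algebra $TL_n=\mathcal S(n,n)$ is the extended affine Temperley–Lieb algebra. The tensor product of $\mathcal S$ gives the fusion product of Gainutdinov and Saleur [GS]:
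$$M\,\widehat\times\,M'=TL_{m+n}\otimes_{TL_m\otimes TL_n}(M\otimes M').$$

### 1.1. Previous results

Al Qasimi and Stokman [AS, Thm. 8.3, Cor. 9.3] construct the link pattern tower $(V_n,\phi_n)$ of twist weight $v$. If $v^2\ne t^{1/2}$, they prove that it is nondegenerate: the induced maps $\widehat\phi_n:\operatorname{Ind}V_n\to V_{n+1}$ are onto. They deduce surjections
$$\psi_n:V_n\,\widehat\times\,V_1(v^{(-1)^n})\longrightarrow V_{n+1}.$$

The strongest result I know for this product is due to Gainutdinov, Jacobsen and Saleur [GJS]. Following examples in [GS], they obtain the fusion rules of standard modules when $q$ is not a root of unity, for generic twists and in partially degenerate cases. They explicitly leave out roots of unity. The products studied in [BS, IM, Ik] are different from $\widehat\times$.

What is new below is the solution at all roots of unity, for both standard and simple modules, together with a basis valid over any commutative ring. The proofs treat all $q$ uniformly.

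### 1.2. Notation

An $\mathcal S$-module $M$ is a linear functor on $\mathcal S$. Its degree $n$ part $M(n)$ is a $TL_n$-module. Let $W_{k,z}$ be the standard module with $k$ through-lines and twist $z$, and let $L_{k,z}$ be its simple quotient. Over $\mathbb C$, the nonzero $L_{k,z}(n)$ are all the finite-dimensional simple $TL_n$-modules [GL].

We treat all system sizes at once by using the convolution product $*$ of $\mathcal S$-modules (§2). Section 6 proves
$$M(m)\,\widehat\times\,M'(n)\cong(M*M')(m+n)\tag{1}$$
in the following ranges. Here $k,k'$ are the lowest degrees of $M,M'$, and $m\equiv k$, $n\equiv k'$ modulo 2.

* For standard modules, (1) holds for all $m\ge k$ and $n\ge k'$, unless a factor is $W_{0,z}(2)$ with $\delta=z+z^{-1}=0$. Over $\mathbb C$ that factor equals $W_{2,1}(2)\oplus W_{2,-1}(2)$, so it is covered by additivity.
* For simple modules over $\mathbb C$, (1) holds for all large $m,n$. If $q^2$ has finite order $\ell$, then $m\ge k+2\ell$ and $n\ge k'+2\ell$ suffice. We do not treat simple modules at smaller sizes.

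Fix a nonzero scalar $\theta$. For integers $a,b$ put
$$W(a,b)=\begin{cases}W_{b-a,\ \theta A^{-a-b}}&a\le b,\\ W_{a-b,\ \theta^{-1}A^{a+b}}&a\ge b,\end{cases}\qquad F(a,b,c)=W(a,b)*W(b,c).$$
Let $L(a,b)$ be the simple quotient of $W(a,b)$.

An integer $x$ is a **wall** if $\theta^2=q^{2x}$, and is **regular** otherwise. The set of walls is empty, a single point, or a coset of $\ell\mathbb Z$. Let $G$ be the group generated by the reflections $p\mapsto 2x-p$ in walls. The definition gives $W(ga,gb)=W(a,b)$ for $g\in G$. Write $\langle a,b\rangle$ for the closed interval between $a$ and $b$, and $d(a,b)$ for the number of walls in it.

Call $(a,b,c)$ **normalised** if $a\le b$, and if also $c\le b$ when $b$ is a wall.

### 1.3. Results

**Theorem A.** *Over any field, $W_{k,z}*W_{k',z'}=0$ unless $A^{-k}z=(A^{k'}z')^{\pm1}$. If this condition holds, the two factors are $W(a,b)$ and $W(b,c)$ for some $\theta$ and some normalised triple. Then:*

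1. *If $c>b$, then $F(a,b,c)\cong W(a,c)$.*
2. *If $c\le b$, then $F(a,b,c)$ has the same dimensions and composition factors as $W(a,c)$. The two are isomorphic if and only if there is no wall $x$ with $\max(a,c)<x\le b$. The same criterion holds for the $TL_n$-modules in each degree $n\in k+k'+2\mathbb Z_{\ge0}$.*

The remaining statements are over $\mathbb C$. The module $W(a,c)$ is multiplicity free. Its composition factors form a poset $\Lambda(a,c)$ with least element $L(a,c)$, described in Lemma 4.

**Theorem B.** *Let $a,c\le b$. Let $x_1<\dots<x_s$ be the walls in $(\max(a,c),b]$, and put $U_p=L(a,2x_p-c)$. Draw an arrow $i\to j$ whenever $j$ covers $i$ in $\Lambda(a,c)$. Mark this arrow if $j\ge U_p$ and $i\not\ge U_p$ for some $p$. If $a$ and $c$ are both walls, delete the marked arrows. Otherwise reverse them.*

*Taking composition factors identifies the submodule lattice of $F(a,b,c)$ with the lattice of vertex sets closed under following arrows.*

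**Theorem C.** *Let $(a,b,c)$ be normalised, and put $I=\langle a,b\rangle$ and $I'=\langle b,c\rangle$.*

1. *If $I\cup I'$ contains no wall, then $L(a,b)*L(b,c)\cong L(a,c)$.*
2. *If $I\cup I'$ contains a wall and $I\cap I'$ does not, then $L(a,b)*L(b,c)=0$.*
3. *If $I\cap I'$ contains a wall, then*
$$L(a,b)*L(b,c)\cong\bigoplus_{\text{walls }x\in I\cap I'}L(a,2x-c),$$
*with one modification. When $d(a,c)=0$, the summand with smallest $x$ is replaced by the unique nonsplit extension with that head and with socle $L(a,c)$.*

Put $d_1=d(a,b)$ and $d_2=d(b,c)$. In part 3 the numbers $d(a,2x-c)$ are
$$|d_1-d_2|+1,\quad |d_1-d_2|+3,\quad\dots,\quad d_1+d_2-1.$$
This is the Clebsch–Gordan rule for $SL_2$. For example, if $\ell=3$ and $\theta=1$, then $L(1,7)*L(7,-2)\cong L(1,8)\oplus L(1,14)$.

**Corollary D.** *If $v^2\neq t^{1/2}$, every $\psi_n$ is an isomorphism. If $v^2=t^{1/2}$, the cokernel of $\widehat\phi_{2j-1}$ has dimension $\frac1{j+1}\binom{2j}j$ for every $j\ge1$. Thus the link pattern tower is nondegenerate if and only if $v^2\ne t^{1/2}$.*

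**Sources of the methods.** The labels follow the alcove picture for the blob algebra [MW]. The deformation and translation arguments adapt ideas of Jantzen [J], and §4 uses the exponent matrices of graduated orders [P]. The analogy with shuffled Verma modules [Ir] and Harish-Chandra bimodules suggested the answers; see [V] for quantum Harish-Chandra bimodules at roots of unity. Pinet and Saint-Aubin [PS] found similar arrow reversals in XXZ chains. The external results we use are the definitions and identities of [AS] and the theorems of Graham and Lehrer quoted in §4. Corollary D also uses the surjectivity result above.

## 2. Preliminaries

The construction of $\mathcal S$ has coefficients in $\mathbb Z[A^{\pm1}]$. We may therefore work over any commutative ring $R$ containing units $A,\theta$. Put
$$h(p)=\theta q^{-p}+\theta^{-1}q^{p},\qquad [p]=\theta q^{-p}-\theta^{-1}q^p .$$
Thus $p$ is a wall exactly when $[p]=0$.

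**Diagrams.** The space $\mathcal S(m,n)$ of morphisms $m\to n$ has a basis of annular diagrams without crossings or contractible loops. The *seam* is a radial cut between the last and first marked points. Diagrams avoiding it are *planar*, and they span a subcategory $\mathcal T$. A planar diagram $r\to n$ is *monic* if it has $r$ through-lines. If $0<r\le n$ and $r\equiv n \pmod 2$, then $r$ is a retract of $n$ in $\mathcal T$, by zigzags.

Let $\cap_i$ and $\cup_i$ be the cap and cup at positions $i,i+1$. The index $0$ denotes the cap or cup across the seam. Let $\rho$ be the rotation and $X\in\mathcal S(0,0)$ the noncontractible loop. Put
$$e_i=\cup_i\cap_i,\qquad \sigma_i=Ae_i+A^{-1},\qquad J_i=1_{i-1}\otimes\rho\otimes1_{n-i}.$$
The $J_i$ commute. The formulas of [AS, Prop. 6.3 and §9], together with $\cap_1\rho^2=\cap_1$ in degree 2, give
$$J_i=\sigma_{i-1}\cdots\sigma_1\,\rho\,\sigma_{n-1}^{-1}\cdots\sigma_i^{-1},\qquad J_{i+1}=\sigma_iJ_i\sigma_i,\qquad \cap_iJ_iJ_{i+1}=\cap_i .\tag{2}$$

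The hoop operators $Y^-=X\otimes1_n$ and $Y^+=1_n\otimes X$ commute with all morphisms. For $n\geq 1$, resolving one crossing gives
$$Y^-=AJ_1+A^{-1}J_1^{-1},\qquad Y^+=A^{-1}J_n+AJ_n^{-1}.$$

**Convolution.** The Day convolution $M*M'$ is generated by elements $\eta\otimes\eta'$ of degree $m+n$, where $\eta\in M(m)$ and $\eta'\in M'(n)$. The relations are bilinearity and
$$f\eta\otimes f'\eta'=(f\otimes f')(\eta\otimes\eta').$$
It is associative and commutes with direct sums, cokernels and base change. For $P_m=\mathcal S(m,-)$ we have $P_m*P_n=P_{m+n}$. Moreover,
$$Y^+\eta\otimes\eta'=\eta\otimes Y^-\eta',\qquad (M*P_j)(n)\cong M(n+j).\tag{3}$$
The first identity is associativity of $\otimes$. The second holds naturally for $M=P_m$, because $j$ is self-dual. It extends to all $M$ by right exactness.

**Standard modules.** The module $W_{k,z}$ has one generator $w$, of degree $k$. For $k\ge1$ its relations are $\cap_iw=0$ for $1\le i<k$, and $\rho w=zw$. For $k=0$ the relation is $Xw=(z+z^{-1})w$. Its degree $n$ part is free of rank $\binom n{(n-k)/2}$, taken to be zero unless $n\in k+2\mathbb Z_{\ge0}$. Equivalently, the rank of $W(a,b)(n)$ counts the walks from $a$ to $b$ with $n$ steps $\pm1$.

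By (2), for $k\geq 1$ the rotation relation can be replaced by $J_iw=A^{k+1-2i}zw$ for all $i$. Give the step $p\to p+1$ the *weight* $\theta A^{-2p-1}$, and give the reverse step the inverse weight. On the generator of $W(a,b)$, the operator $J_i$ then acts by the weight of the $i$th step of the straight path from $a$ to $b$. Hence
$$Y^-=h(a),\qquad Y^+=h(b)\qquad\text{on }W(a,b).\tag{4}$$

From now on $k=|a-b|$, $k'=|b-c|$ and $N=k+k'$. The module $F(a,b,c)$ is generated by $\omega=w\otimes w'$ in degree $N$. If $k=0$ or $k'=0$, it equals $W(a,c)$, by (3) and (4). Otherwise its defining relations are
$$\cap_i\omega=0\quad(1\le i<N,\ i\ne k),\qquad J_i\omega=\xi_i\omega\quad(1\le i\le N),\tag{5}$$
where the $\xi_i$ are the weights along the path $a\to b\to c$.

**Symmetries.** Replacing $\theta$ by $\theta^{-1}$ and every label $p$ by $-p$ changes none of the modules. We call this *sign symmetry*. Reflecting tangle diagrams left to right and switching all crossings is an automorphism of $\mathcal S$ that reverses $\otimes$. This *mirror symmetry* reverses $*$ and exchanges $W(a,b)$ with $W(b,a)$.

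## 3. Fusion of standard modules

**Lemma 1.**

1. *If $b$ lies strictly between $a$ and $c$, then $F(a,b,c)/\langle\cap_k\omega\rangle=W(a,c)$. If $[b]$ is a unit, then $\cap_k\omega=0$.*
2. *If $a,c<b$, there is an exact sequence*
$$F(a,b-1,c)\longrightarrow F(a,b,c)\longrightarrow W(a,2b-c)\otimes_R R/([b])\longrightarrow0 .$$

*Proof.* (1) The first assertion follows from (5). For the second, we may assume $a<b<c$. By (2), $(\xi_k\xi_{k+1}-1)\cap_k\omega=0$, and $\xi_k\xi_{k+1}=\theta^2q^{-2b}$.

(2) The vector $\cap_k\omega$ satisfies the defining relations of $F(a,b-1,c)$. Indeed, the caps and the $J_i$ in those relations involve strands other than $k,k+1$, so they move past $\cap_k$. If $k=1$ or $k'=1$ there is also a hoop relation, and it holds on all of $F(a,b,c)$ by (4). This defines the first map.

In its cokernel $\sigma_k\omega=A^{-1}\omega$, so (2) gives $(\xi_{k+1}-A^{-2}\xi_k)\omega=0$. Since $\xi_k=\xi_{k+1}^{-1}=\theta A^{1-2b}$, this says $[b]\omega=0$. Modulo $[b]$, the path $b\to c$ has the same weights as $b\to2b-c$. The cokernel therefore has the stated presentation. ∎

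**Lemma 2.** *Over a field, let $c$ be regular and let $Y^+=h(c)$ on $M$. Then, naturally in $M$,*
$$M*P_1\cong \big(M*W(c,c+1)\big)\oplus\big(M*W(c,c-1)\big).$$
*In particular, the functors $-*W(c,c\pm1)$ are exact on such modules.*

*Proof.* Right multiplication by $\rho$ on $P_1$ induces an endomorphism $\tau$ of $M*P_1$. By (3), $A\tau+A^{-1}\tau^{-1}=h(c)$. The roots of this equation are distinct, and they are the weights of the two steps leaving $c$. The cokernel of $\tau-z$ is $M*W_{1,z}$, which gives the decomposition. Exactness follows from (3). ∎

For $a,c\le b$, define
$$\omega_{N-2j}=\cap_{k-j+1}\cdots\cap_{k-1}\cap_k\,\omega\quad(0\le j\le\min(k,k')),\qquad \omega_{N+2j}=(1_k\otimes\cup_0^{\,j})\,\omega\quad(j\ge0).$$
This gives one vector $\omega_r$ in each degree $r\in|a-c|+2\mathbb Z_{\ge0}$.

**Proposition 3.** *Let $a,c\le b$ and $F=F(a,b,c)$. Over any $R$, the vectors $D\omega_r$, with $D:r\to n$ planar and monic, form a basis of $F(n)$. The rank of $F(n)$ equals that of $W(a,c)(n)$. The map $W(b,c)(n)\to F(k+n)$, $\eta\mapsto w\otimes\eta$, is injective.*

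*Proof.* **Spanning.** Put
$$C_r=F(r)\Big/\sum_{1\le i<r}\cup_iF(r-2).$$
By induction on $n$, it suffices to show that $\omega_r$ spans $C_r$ when $\omega_r$ is defined, and that $C_r=0$ otherwise.

First, $F(N)=\mathcal T(N,N)\omega$. This is clear for $N=0$. For $N\ge1$, the algebra $TL_N$ is generated by $\sigma_1,\dots,\sigma_{N-1}$ and the $J_i^{\pm1}$. Each $\sigma_i$ commutes with $J_j$ for $j\neq i,i+1$. The relation $J_{i+1}=\sigma_iJ_i\sigma_i$ and the quadratic relation for $\sigma_i$ then let us move every $J_j^{\pm1}$ to the right, where it acts on $\omega$ by a scalar.

For $r\le N$ we have $\mathcal S(N,r)=\mathcal T(N,r)\,TL_N$. For $r>0$ this holds because $r$ is a planar retract of $N$. For $r=0<N$, use in addition $\mathcal S(N,0)=\cap_1\mathcal S(N,2)$, which follows from $\cap_0=\cap_1\rho$ and $X\cap_1=\cap_1Y^-$.

Hence $C_r$, for $r\le N$, is spanned by the vectors $D\omega$ with $D$ planar and without cups. Such a vector vanishes if $D$ joins $i$ to $i+1$ for some $i\ne k$. The only remaining diagram has all its caps nested around $k,k+1$. It exists exactly when $r\ge|k-k'|=|a-c|$, and it gives $\omega_r$.

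Now let $r>N$. Every diagram $N\to r$ has a cup joining cyclically adjacent points, so $F(r)=\sum_{0\le i<r}\cup_iF(r-2)$. Since $\cup_0\cup_i=\cup_{i+1}\cup_0$ for $1\le i<r-2$, the map $\cup_0$ induces a surjection $C_{r-2}\to C_r$. By (2) we have $1_k\otimes\rho=\sigma_k\cdots\sigma_1\rho$, and therefore
$$1_k\otimes\cup_0=\sigma_k\cdots\sigma_1\cup_0 .$$
Each $\sigma_i$ acts on $C_r$ by $A^{-1}$. By induction, $\omega_r$ spans $C_r$.

There are $\binom n{(n-r)/2}-\binom n{(n-r)/2-1}$ monic planar diagrams $r\to n$. Summing over $r$ shows that the size of our spanning family is the rank of $W(a,c)(n)$.

**Independence.** By base change we may take $R=\mathbb Z[A^{\pm1},\theta^{\pm1}]$. It then suffices to prove $F\cong W(a,c)$ over the fraction field, where there are no walls.

Over that field, Lemma 1 and sign symmetry show that every $F(a,b,c)$ is a quotient of $W(a,c)$. Counting walks gives
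$$\dim W(a,b)(n+1)=\dim W(a,b+1)(n)+\dim W(a,b-1)(n).$$
Lemma 2 and (3) now force $W(a,b)*W(b,b\pm1)\cong W(a,b\pm1)$. Associativity and induction on $|b-c|$ give $F\cong W(a,c)$.

**Injectivity.** The case $a=b$ shows that the vectors $D\cup_0^jw'$ form a basis of $W(b,c)(n)$. They map to the distinct basis vectors $(1_k\otimes D)\omega_{N+2j}$. ∎

**Proof of Theorem A.** By (3), the product vanishes unless the two middle hoop eigenvalues agree:
$$A^{-k}z+A^kz^{-1}=A^{k'}z'+A^{-k'}z'^{-1}.$$
This is the stated condition. When it holds, take $\theta=A^{-k}z$ and $(a,b,c)=(-k,0,\pm k')$. If $b$ is a wall, reflect $c$ in $b$ if necessary. Part 1 follows from Lemma 1(1), the case $a=b$ being trivial.

For part 2, the dimensions are given by Proposition 3. Let $K$ be the field, put $\mathcal O=K[[\pi]]$, and replace $\theta$ by $\theta(1+\pi)$. No $[p]$ vanishes in $\mathcal O$. In each degree, the first map of Lemma 1(2) is thus generically surjective between free modules of equal rank, so it is injective. We obtain inclusions
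$$W(a,c)_{\mathcal O}=F(a,\max(a,c),c)_{\mathcal O}\subset\dots\subset F(a,b,c)_{\mathcal O}.\tag{6}$$
The successive quotients are $W(a,2x-c)\otimes\mathcal O/([x])$ for the integers $x\in(\max(a,c),b]$.

Let $Z$ be the total quotient. It has finite length in each degree, so the kernel and cokernel of $\pi$ on $Z$ have the same composition factors. By the snake lemma, so do $W(a,c)$ and $F=F(a,b,c)$ over $K$.

Over $K$, the first map of Lemma 1(2) is an isomorphism when $b$ is regular. Hence $F\cong W(a,c)$ if $(\max(a,c),b]$ contains no wall. Otherwise let $x$ be its largest wall, and put $r=2x-a-c$. Then $|a-c|<r\le N$, and $F\cong F(a,x,c)$ maps onto $W(a,2x-c)$. So $F(r)$ has a nonzero quotient killed by all $e_i$, $0\le i<r$.

On the other hand, $W=W(a,c)$ satisfies
$$W(r)=\sum_i\cup_iW(r-2)=\sum_ie_iW(r)$$
whenever the maps $\cap_i:W(r)\to W(r-2)$ are onto. They are onto unless $r=2$ and $\delta=h(a)=0$. In that remaining case $e_1W(2)=0$, whereas $e_1\omega_2=\cup_1\omega_0\ne0$ in $F$. Thus $F(r)\not\cong W(r)$ in all cases. Since $r$ is a retract of every $n\in N+2\mathbb Z_{\ge0}$, also $F(n)\not\cong W(n)$. ∎

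## 4. The submodule lattice

The ground field is now $\mathbb C$. For a module $M$ with finite-dimensional components, the multiplicity of a simple module $L$ means that of $L(n)$ in $M(n)$, for any $n$ with $L(n)\neq0$. Only finitely many composition factors contribute in any bounded range of degrees.

We use two results of Graham and Lehrer.

**(GL1)** [GL, Thms. 3.4 and 5.1; see also PS, §2]. Over a field of characteristic zero, let $\preceq$ be the order generated by
$$(k,z)\prec(k+2j,zq^{\mp j})\qquad\text{whenever } j>0\text{ and }z^2=q^{\pm(k+2j)}.$$
The multiplicity of $L_{r,y}$ in $W_{k,z}$ is $1$ if $(k,z)\preceq(r,y)$, and $0$ otherwise. In the first case $W_{r,y}$ embeds in $W_{k,z}$.

This includes $(k,z)=(0,\pm q)$ at $\delta=0$, where $L_{k,z}$ is concentrated in degree $0$. The multiplicities in that case also follow from the other cases, the embeddings, and $\sum_j(-1)^j\binom nj=0$ for $n>0$.

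**(GL2)** [GL, Thm. 4.8; see also MS, Prop. 4.3]. Composition of diagrams pairs $W_{k,z}$ with the corresponding right standard module. In degree $n$ the determinant of this pairing is
$$\pm\prod_{r=k+2,\,k+4,\dots,n}(z^2+z^{-2}-q^r-q^{-r})^{\binom n{(n-r)/2}}.$$

Let $\Lambda=\Lambda(a,c)$ be the set of composition factors of $W(a,c)$, ordered by $\preceq$. Comparing twists shows that $L(a,c')\cong L(a,c'')$ exactly when $c'=c''$, or when $a$ is a wall and $c''=2a-c'$. So we may define the *length* of $j=L(a,c')$ to be $d_j=d(a,c')$. Put $d_0=d(a,c)$.

**Lemma 4.**

1. *$\Lambda$ consists of $L(a,c)$ and the $L(a,c')$ with $c'\in Gc$ and $d(a,c')>d_0$. In $\Lambda$, we have $i<j$ exactly when $d_i<d_j$.*
2. *If $a$ and $c$ are both walls, $\Lambda$ is a chain and covers raise length by 2. Otherwise covers raise length by 1. Incomparable elements have a common lower cover.*
3. *For $j\in\Lambda$, exactly $d_j-d_0$ walls $x\notin\langle a,c\rangle$ satisfy $L(a,2x-c)\le j$.*

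*Proof.* Assume $a\le c$, by sign symmetry. For $z=\theta A^{-a-c}$, the two conditions in (GL1) say that $c+j$, respectively $a-j$, is a wall. So the generating relations are
$$L(a,c)<L(a,2x-c)=L(2x-a,c)\qquad\text{for walls }x\notin\langle a,c\rangle .$$
The lemma is immediate if there is at most one wall.

Suppose there are infinitely many walls. Reflecting an endpoint in the $j$th wall beyond it raises length by $2j-1$ if that endpoint is regular, and by $2j$ if it is a wall. Consider the simple modules $L(a,c')$ with $c'\in Gc$.

* If $a,c$ are regular, there is one of length 0 and there are two of each positive length, one on each side of $a$. Reflections in the $j$th walls on the two sides give both modules of length $d_0+2j-1$.
* If exactly one of $a,c$ is a wall, there is one of each positive length. The reflections give each length $d_0+1,d_0+2,\dots$ once.
* If both are walls, there is one of each positive length congruent to $d_0$ modulo 2. The reflections give each length $d_0+2,d_0+4,\dots$ twice.

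In each case, reflections in the nearest outer walls give all modules of the next possible length. Iterating proves (1) and (2). Counting in the three lists proves (3). ∎

The proof also describes radicals. For $c\le b$, the radical of $W(b,c)$ is the sum of the submodules $W(b,2x-c)$, where $x$ is the first wall above $b$ or the first wall below $c$, when these exist. The wall below $c$ can be omitted if $c$ is itself a wall.

**Proof of Theorem B.** Take $\mathcal O=\mathbb C[[\pi]]$ and deform $\theta$ as in (6). Put $W=W(a,c)_{\mathcal O}$. A *lattice* is an $\mathcal S$-module $M$ over $\mathcal O$ with $W\subset M\subset W[\pi^{-1}]$ and with every $M(n)$ finitely generated. As after (6), the reduction $\overline M=M/\pi M$ has each $i\in\Lambda$ as a factor once, and has no other factors.

**Step 1: exponents.** Write $L_i$ for the simple module $i\in\Lambda$, and $k_i$ for its lowest degree. The image of $TL_{k_i}$ in $\operatorname{End}_{\mathcal O}W(k_i)$ is a finite algebra over the complete ring $\mathcal O$. It therefore contains an idempotent $\varepsilon_i$ that acts as $1$ on the one-dimensional module $L_i(k_i)$ and as $0$ on its other simple modules.

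Write $\varepsilon_iM$ for $\varepsilon_iM(k_i)$. For a subquotient $Z$ of a lattice with finite length in each degree, the length of $\varepsilon_iZ$ is the multiplicity of $L_i$ in $Z$. In particular, $\varepsilon_iM$ has rank one. Define $\nu_i(M)$ and $\mu(i,j)$ by
$$\varepsilon_iM=\pi^{-\nu_i(M)}\varepsilon_iW,\qquad \varepsilon_j\,\mathcal S(k_i,k_j)\,\varepsilon_iW=\pi^{\mu(i,j)}\varepsilon_jW ,$$
allowing $\mu=\infty$ for now. Then $\nu_i(M)$ is the multiplicity of $L_i$ in $M/W$, and $\mu$ satisfies the triangle inequality. Since $M$ is a module,
$$\mu(i,j)\ge\nu_i(M)-\nu_j(M).\tag{7}$$

Equality holds in (7) exactly when $L_j$ occurs in the submodule of $\overline M$ generated by $\varepsilon_i\overline M$. We then write $i\Rightarrow j$. Every submodule of $\overline M$ is generated by the lines $\varepsilon_i\overline M$ that it contains. Hence the submodules of $\overline M$ correspond to the subsets of $\Lambda$ closed under the transitive relation $\Rightarrow$.

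**Step 2: computing $\mu$.** Taking $M=W$ and using (GL1), we get $\mu(i,j)\ge0$, with equality exactly when $i\le j$.

Let $\nabla$ be the degreewise dual of the right standard module. By (GL2), the pairing makes $\nabla$ a lattice. Turning the annulus inside out identifies right standard modules of twist $z$ with left standard modules of twist $z^{-1}$, and inversion of twists preserves $\preceq$. So (GL1) and duality give $j\Rightarrow i$ in $\overline\nabla$ for $i<j$. Thus
$$\nu_j(\nabla)-\nu_i(\nabla)=\mu(j,i)\ge1\qquad(i<j).\tag{8}$$

For $r=|a-c|+2p$, the factor in (GL2) equals $[\min(a,c)-p]\,[\max(a,c)+p]$. The element $[x]\in\mathcal O$ has valuation 1 if $x$ is a wall over $\mathbb C$, and valuation 0 otherwise. Computing the length of $\nabla(n)/W(n)$ and using Lemma 4(3) gives
$$\sum_j\nu_j(\nabla)\dim L_j(n)=\sum_{\text{walls }x\notin\langle a,c\rangle}\dim W(a,2x-c)(n)=\sum_j(d_j-d_0)\dim L_j(n).$$

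It follows that $\nu_j(\nabla)=d_j-d_0$. If $a,c$ are both walls, this is because the $k_j$ are distinct, so the functions $\dim L_j(n)$ form a triangular system. Otherwise (8) and Lemma 4(2) give $\nu_j(\nabla)\ge d_j-d_0$ for every $j$, and the displayed identity forces equality. Therefore
$$\mu(i,j)=0,\qquad\mu(j,i)=d_j-d_i\qquad(i\le j).$$

If $i,j$ are incomparable, with common lower cover $p$, then $1\le\mu(i,j)\le\mu(i,p)+\mu(p,j)=1$. So in every case $\mu(i,j)$ is the sum of the values of $\mu$ along some path from $i$ to $j$ in the undirected Hasse diagram. Equality in (7) forces equality at each step of that path. Hence $\Rightarrow$ is generated by its instances between adjacent vertices.

**Step 3: the fusion lattice.** Take $M=F(a,b,c)_{\mathcal O}$. By (6),
$$\nu_j(M)=\#\{p:1\le p\le s,\ U_p\le j\}.$$
The $U_p$ form a chain in which consecutive lengths differ by 2. So if $j$ covers $i$, then $\nu_j-\nu_i$ is $1$ for a marked arrow and $0$ for an unmarked one.

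By Step 2, $i\Rightarrow j$ exactly when $\nu_j-\nu_i=0$, and $j\Rightarrow i$ exactly when $\nu_j-\nu_i=d_j-d_i$. By Lemma 4(2), this is the rule in the theorem. ∎

**Corollary 5.** *Let $a,c\le b$, and suppose $[\max(a,c),b]$ contains a wall. The sources of the graph in Theorem B, equivalently the simple quotients of $F(a,b,c)$, are the $L(a,2x-c)$ for walls $x\in[\max(a,c),b]$. The only possible arrow into $L(a,c)$ comes from $U_1$.*

*Proof.* Put $U_0=L(a,c)$. Every vertex $j$ is reached by unmarked arrows from the largest $U_p\le j$. So all sources are among $U_0,\dots,U_s$.

For $p\ge1$, all original arrows into $U_p$ are marked. An original arrow out of $U_p$, with $p\geq0$, is marked only if it ends at $U_{p+1}$. It is reversed only if the two lengths differ by 1. This happens exactly when $p=0<s$ and $\max(a,c)$ is regular. Finally, if $x=\max(a,c)$ is a wall, then $L(a,2x-c)=U_0$. ∎

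## 5. Fusion of simple modules

A wall $y$ is *adjacent* to a regular integer $c$ if it is the only wall in $\langle c,y\rangle$.

**Lemma 6.** *Let $y$ be adjacent to the regular integer $c$. The functor $T=-*W(c,y)$ is exact on modules with $Y^+=h(c)$. For every integer $a$ and every $g\in G$,*
$$T\,L(a,gc)\ne0\iff gy\in\langle a,gc\rangle .$$

*Proof.* By Lemma 1(1), $T$ is a composite of the exact functors of Lemma 2. Since $W(gc,gy)=W(c,y)$, we may take $g=1$. Theorem A and sign symmetry give $TW(a',c)\cong W(a',y)$ for every $a'$.

Suppose $y\notin\langle a,c\rangle$. Then $W(2y-a,c)$ is a proper submodule of $W(a,c)$. Applying $T$ gives an injection $W(2y-a,y)\to W(a,y)$ between modules with equal dimensions. Hence $TL(a,c)=0$.

Suppose $y\in\langle a,c\rangle$. Every other factor of $W(a,c)$ has the form $L(a',c)$ with $|a'-c|>|a-c|$. Either $T$ kills it, or $y\in\langle a',c\rangle$. In the second case $TL(a',c)$ is a quotient of $W(a',y)$, and $|a'-y|>|a-y|$. So these factors contribute nothing to $TW(a,c)$ in degree $|a-y|$. That degree is nonzero, and by (3) it depends on only finitely many degrees of $W(a,c)$. Hence $TL(a,c)\ne0$. ∎

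**Lemma 7.** *Let $a,c\le b$, and let $x>b$ be a wall. The inclusion $W(b,2x-c)\subset W(b,c)$ induces a map $F(a,b,2x-c)\to F(a,b,c)$. Its image is a nonzero quotient of $W(a,2x-c)$.*

*Proof.* Let $\eta$ be the generator of the submodule. The image is generated by $w\otimes\eta$, which is nonzero by Proposition 3. By Lemma 1(1), it remains to show that $\cap_k(w\otimes\eta)=0$ when $k\geq 1$.

Over $\mathcal O=\mathbb C[[\pi]]$, replace $A$ by $A(1+\pi)$ and $\theta$ by $\theta(1+\pi)^{2x}$. Over the fraction field, $x$ is still a wall and $b$ is regular. By (GL1), the inclusion exists over that field. Rescale the image $\tilde\eta$ of its generator so that it lies in $W(b,c)_{\mathcal O}$ and is nonzero modulo $\pi$. By multiplicity one, its reduction is a nonzero multiple of $\eta$.

Lemma 1(1) gives $\cap_k(w\otimes\tilde\eta)=0$ over the fraction field. Since $F(a,b,c)_{\mathcal O}$ is free by Proposition 3, the identity holds over $\mathcal O$. Reduce it modulo $\pi$. ∎

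**Proof of Theorem C.** Put $F=F(a,b,c)$ and $H=L(a,b)*L(b,c)$. By right exactness, $H$ is the quotient of $F$ by the images of
$$W(a,b)*\operatorname{rad}W(b,c)\qquad\text{and}\qquad\operatorname{rad}W(a,b)*W(b,c).\tag{9}$$

**Part 1.** Here $F\cong W(a,c)$. For each wall adjacent to $c$, the functor of Lemma 6 kills $L(b,c)$. It therefore kills $H$ and all its factors. By the same lemma these factors have length 0, so $H$ is $L(a,c)$ or zero.

The images in (9) are sums of images of $F(a,b,2x-c)$ and $F(2x-a,b,c)$, with $x$ adjacent to $b$. By Theorem A, both modules are isomorphic to $W(a,2x-c)$, which vanishes in degree $|a-c|$. Hence $H\neq0$.

**Part 2.** Here $b$ is regular, and some wall $y$ adjacent to $b$ lies in exactly one of $I,I'$. The argument does not use normalisation, so by mirror symmetry we may assume $y\in I'\setminus I$. By Lemma 1(1), $L(b,c)$ is a quotient of $W(b,y)*W(y,c)$. By Lemma 6, $L(a,b)*W(b,y)=0$. Hence $H=0$.

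**Part 3.** Normalisation gives $a,c\le b$, so $I\cap I'=[\max(a,c),b]$. Let $\Sigma$ consist of the sources listed in Corollary 5, together with $L(a,c)$ if $d(a,c)=0$. No arrow enters $\Sigma$ from outside. So $F$ has a quotient $Q$ whose set of factors is $\Sigma$.

The only arrow inside $\Sigma$ is $U_1\to L(a,c)$, present exactly when $d(a,c)=0$. By Theorem B, $Q$ has the form asserted in part 3. The nonsplit extension is unique up to isomorphism. Indeed, the dual of any such extension is generated by its one-dimensional lowest degree, so the extension embeds in the multiplicity-free module $\overline\nabla$.

We must prove $H=Q$. If there is only one wall, both standard factors are simple and $\Sigma=\Lambda$, so $H=F=Q$. Assume there are infinitely many walls. Let $x^+$ be the first wall above $b$. If $c$ is regular, let $y$ be the first wall below $c$ and put $T=-*W(c,y)$.

*The images (9) vanish in $Q$.* By mirror symmetry it suffices to treat the first. The radical of $W(b,c)$ is generated by $W(b,2x^+-c)$ and, if $c$ is regular, by $W(b,2y-c)$.

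By Lemma 7, the first of these contributes a quotient of $W(a,2x^+-c)$. The simple head of that module is not in $\Sigma$, so its image in $Q$ is zero.

The second contributes a quotient of $F(a,b,2y-c)$. By Corollary 5, the simple quotients of that module have the form $L(a,c+2x-2y)$, where $x$ is a wall with $x\ge\max(a,2y-c)$. Such a wall satisfies $x\ge y$. Hence
$$a\le 2x-y\le c+2x-2y.$$
Lemma 6, with $g$ the translation by $2x-2y$, shows that $T$ kills none of these simple quotients.

On the other hand, $T$ kills every member of $\Sigma$. For $L(a,2x-c)$ this holds because $2x-y>2x-c\ge a$. For $L(a,c)$ of length 0 it is immediate from Lemma 6. As $Q$ has finite length, every map $F(a,b,2y-c)\to Q$ is zero. Thus $Q$ is a quotient of $H$.

*Every factor of $H$ lies in $\Sigma$.* Let $L=L(a,gc)$ be a factor of $H$. If it has length 0, it is $L(a,c)$ and lies in $\Sigma$. Suppose its length is positive.

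We may assume $gc\ge a$. If $a$ is a wall, reflect in $a$ if necessary. If $a$ is regular, let $y'$ be the first wall below $a$. By the mirror of Lemma 6, the exact functor $W(y',a)*-$ kills $L(a,b)$, and hence kills $L$. So $y'\notin\langle a,gc\rangle$. Since this interval contains a wall, $gc>a$.

We may also assume that $g$ is a reflection. If $c$ is a wall, compose $g$ with the reflection in $c$ if necessary. If $c$ is regular, then $T$ kills $L(b,c)$, and hence kills $L$. If $g$ were a translation, $gy$ would be the first wall below $gc$. It would then lie in $[a,gc]$, contradicting Lemma 6.

So $L=L(a,2x-c)$ for a wall $x$, and its lowest degree is $2x-a-c$. This degree is at least $|a-c|$, so $x\ge\max(a,c)$.

It remains to exclude $x>b$. By Lemma 7, the kernel of $F\to H$ has $L(a,2x^+-c)$ as a factor. All arrows above that vertex are unmarked. By Theorem B, the kernel therefore has $L(a,2x-c)$ as a factor for every wall $x\ge x^+$. Since $F$ is multiplicity free, none of these occurs in $H$. Hence $L\in\Sigma$, and $H=Q$. ∎

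## 6. Finite system sizes and the link pattern tower

**Proof of (1).** Put $\Gamma_mM=P_m\otimes_{TL_m}M(m)$. Right exactness gives
$$M(m)\,\widehat\times\,M'(n)=(\Gamma_mM*\Gamma_nM')(m+n).$$
Call $M$ *$m$-determined* if the natural map $\Gamma_mM\to M$ is bijective in all positive degrees.

A map that is bijective in positive degrees remains so after convolution with any module. For convolution with $P_j$ this follows from (3). The general case follows by right exactness and mirror symmetry. So for $m+n>0$ it suffices to check that $M$ is $m$-determined and $M'$ is $n$-determined. Size $0$ causes no difficulty, since $\Gamma_0W_{0,z}=W_{0,z}$ in all degrees.

Let $m>0$. The class of $m$-determined modules contains $P_m$ and is closed under sums and summands. It contains $M$ whenever there is a sequence $M_1\to M_0\to M\to0$, exact in positive degrees, with $M_0$ and $M_1$ in the class. By retracts, it contains $P_j$ for $0<j\le m$ with $j\equiv m\pmod 2$. It contains $P_0$ if $m$ is even and $\delta\ne0$.

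For any $\delta$, the maps $\cup$ and $\cup\otimes1_2-1_2\otimes\cup$ induce a sequence
$$P_4\to P_2\to P_0\to0\tag{10}$$
that is exact in positive degrees. By (3), this can be checked after tensoring with one strand. Put
$$i=\cup\otimes1_1,\quad f=\cup\otimes1_3,\quad g=1_2\otimes\cup\otimes1_1,\quad p=1_1\otimes\cap,\quad p'=1_3\otimes\cap .$$
The identities $pi=1$, $p'g=1$ and $p'f=ip$ split the resulting sequence. So $P_0$ is $m$-determined for every even $m\ge4$.

Consequently, a module presented in degrees at most $m$, of the parity of $m$, is $m$-determined unless $m=2$ and $\delta=0$. In that case $W_{2,z}$ is still 2-determined, because (10) lets us replace the relation $\cap_1w=0$ by $e_1w=0$. So is $W_{0,z}$ when $u=z+z^{-1}\ne0$, because $\cap_0\cup_1=X$ makes it a summand of $P_2/(Y^--u)P_2$. This proves (1) for standard modules.

By §4, each $L_{k,z}$ is finitely presented. If $q^2$ has order $\ell$, the nearest outer walls lie within distance $\ell$ of the endpoints. So $L_{k,z}$ is presented in degrees at most $k+2\ell$. When $\delta=0$, this bound is at least 4. This proves (1) for simple modules. ∎

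**Proof of Corollary D.** Take $\theta=Av$. Then
$$V_{2j}=W(0,0)(2j),\qquad V_{2j+1}=W(0,1)(2j+1),\qquad V_1(v^{-1})=W(1,0)(1).$$
The noncontractible loop weight is $u=Av+A^{-1}v^{-1}$.

Suppose $v^2\ne q$. The equations $\delta=u=0$ would force $v^2=q$, so (1) applies. The domain of $\psi_n$ is thus the degree $n+1$ part of $F(0,0,1)$ or $F(0,1,0)$. By Theorem A it has the dimension of $V_{n+1}$. Since $\psi_n$ is onto [AS, Cor. 9.3], it is an isomorphism.

Suppose $v=\pm A$. By [AS, Thm. 8.3], $\phi_{2j-1}$ sends the class of $Z\in\mathcal S(1,2j-1)$ to $(Z\otimes1_1)U$, where
$$U=(A\cup_1+v\cup_0)w\in W(0,0)(2).$$
Since $1$ is a retract of $2j-1$, the image of $\widehat\phi_{2j-1}$ is $\mathcal S(2,2j)U$. Now $\rho U=\pm U$ and $\cap_1U=A(v^2-q)w=0$. By (GL1), $U$ generates a copy of $W_{2,\pm1}$. The cokernel therefore has dimension
$$\binom{2j}j-\binom{2j}{j-1}=\frac1{j+1}\binom{2j}j .\qquad∎$$
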